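\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exs}[theorem]{Examples}
\newtheorem{rem}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gve}{\varepsilon}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\blact}{\blacktriangleright}
\newcommand{\bract}{\blacktriangleleft}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\hsm}{\mathbin{\widehat\#}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
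\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Duality for arbitrary action bialgebroids]{Linear and quantum duality for arbitrary action bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemla, Gavarini, and Kowalzig showed that the action bialgebroid construction commutes with linear duality for finitely generated projective bialgebroids, and with the Drinfeld functors when an action or coaction is trivial modulo $h$. We remove both restrictions. Linear duality commutes with the construction for every bialgebroid, the dual being taken as a functor. In the locally projective case this gives an isomorphism of complete topological bialgebroids, and that range is optimal. Both Drinfeld functors commute with the construction for every braided commutative Yetter-Drinfeld algebra over a quantum groupoid, once the algebra is replaced by a universal envelope. The envelope coincides with the algebra exactly under the earlier assumptions.
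\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An action of a group on a space is encoded by its action groupoid. The algebraic counterpart of this construction starts from a left bialgebroid $(U,A)$ and a braided commutative Yetter-Drinfeld algebra $R$ over it, a \emph{BCA} for short, and produces a left bialgebroid $R\#U$ over $R$. These \emph{action bialgebroids}, or scalar extensions, go back to \cite{BM} for bialgebras and to \cite{BS} for bialgebroids.

Two kinds of duality can be applied to them. The first is linear: if $U$ is finitely generated projective over $A$, then $U_*=\Hom_A(U,A)$ is a right bialgebroid \cite{KS}. The second is the quantum duality principle of Drinfeld \cite{Dr,Ga1}, carried over to quantum groupoids in \cite{CG}. It consists of a functor $F\mapsto F^\vee$ from quantum formal series (QFS) bialgebroids to quantum universal enveloping (QUE) bialgebroids, and a functor $U\mapsto U'$ in the other direction.

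Chemla, Gavarini, and Kowalzig \cite{CGK} studied the interplay of these operations. For finitely generated projective $U$ they proved that $(R\#U)_*\simeq U_*\#R$ \cite[Lem.~1.3 \& Thm.~2.7]{CGK}, and they adapted this to QUE bialgebroids by means of a filtration by finitely generated projective modules. They also proved that $(R\#F)^\vee\simeq R\#F^\vee$ and $(R\#U)'\simeq R\#U'$, provided that $R/hR$ is commutative and that the action of $F$, respectively the coaction of $U$, is trivial modulo $h$ \cite[Thms.~3.13 \& 3.14]{CGK}.

Our aim is to dispense with these hypotheses. For a general $U$, the ring $U_*$ retains too little information, see Examples \ref{ex:linear}. We therefore take as the dual the functor $T_U=\Hom_A(U,-)$ with the operations transposed to those of $U$. In the finite case it is just $U_*\otimes_A-$. Lemma \ref{lem:bca} and Theorems \ref{thm:general} \& \ref{thm:top} give:

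\begin{thmA}
Let $(U,A)$ be any left bialgebroid.
\begin{enumerate}
\item The BCAs over $U$ are the same as the BCAs over $T_U$. For each of them there is an isomorphism $T_{R\#U}\simeq T_U\#R$, which respects the Hopf-Galois maps.
\item If $U$ is locally projective over $A$, for instance projective of any rank, then
\[
\Hom_R(R\#U,R)\simeq U_*\hsm R
\]
as complete topological right bialgebroids.
\item For a bialgebra $U$ over a commutative ring, the conclusion of (ii) holds for all $R$ if and only if $U$ is locally projective.
\end{enumerate}
\end{thmA}

On the quantum side, the formulas defining the Drinfeld functors make sense for every action bialgebroid, whether or not it is a quantum groupoid. The new phenomenon is that they change the base algebra. For a BCA $R$ over $F$, let $R^\vee$ be the $h$-adic completion of the smallest subalgebra of $R[h^{-1}]$ that contains $R$ and is stable under $h^{-1}\ker\gve$. For a BCA over $U$, form $R^\vee$ using the action of $U_*$. Theorems \ref{thm:vee} \& \ref{thm:prime} give:

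\begin{thmB}\
\begin{enumerate}
\item Let $R$ be any BCA over a left QFS bialgebroid $F$. Then $R^\vee$ is a BCA over $F^\vee$, and
\[
(R\hsm F)^\vee\simeq R^\vee\hsm F^\vee
\]
is a QUE bialgebroid over $R^\vee$.
\item Let $R$ be any BCA over a left QUE bialgebroid $U$. Then $R^\vee$ is a BCA over $U'$, and
\[
(R\hsm U)'\simeq R^\vee\hsm U'
\]
is a QFS bialgebroid over $R^\vee$.
\item The map $R\to R^\vee$ is an isomorphism if and only if the action in (i), respectively the coaction in (ii), is trivial modulo $h$. In that case $R/hR$ is automatically commutative.
\end{enumerate}
\end{thmB}

Geometrically, $R^\vee$ blows up the fixed locus of the action, and it may be zero if that locus is empty, see Examples \ref{ex:quantum}. In Theorem B, quantum groupoids are those of \cite{CG,CGK}, so their Lie-Rinehart algebras are finitely generated projective. We do not construct completed Drinfeld functors in infinite rank. The uncompleted form of (i), however, holds for every bialgebroid (Proposition \ref{prop:key}).

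Several ideas used here come from earlier work. For a bialgebra $B$, the functor $\Hom(B,-)$ was studied as a monad and comonad in \cite{BBW}. Local projectivity is due to \cite{ZH}, and its role in comparing comodules with modules over the dual ring to \cite{Wi}. Topological duals of Hopf algebroids appear in \cite{CG,ES,Gu}. Drinfeld's formulas were applied to arbitrary torsion-free Hopf algebras in \cite{Ga2}, and to quantum homogeneous spaces in \cite{CiG}; our envelope is in the same spirit. The passage from (i) to (ii) in Theorem B by dualising twice follows \cite{CGK}.

Section \ref{sec:dual} introduces the dual functor and its BCAs. Section \ref{sec:action} proves the linear duality theorems, and Section \ref{sec:quantum} treats the Drinfeld functors. The appendix fixes conventions.

\subsection*{Notation}
We work over a commutative ring $k$. Sweedler subscripts are used for left bialgebroids and superscripts for right ones, with the conventions of \cite{CGK}. A left bialgebroid is a left $A$-module through $a\lact u=s(a)u$, and all projectivity assumptions refer to this structure.

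\section{Yetter-Drinfeld algebras over the dual}\label{sec:dual}

In this section we describe the dual of an arbitrary left bialgebroid and compare the BCAs on the two sides.

\subsection{The dual functor}
A right bialgebroid $(V,A)$ defines a functor $TM=V_\bract\otimes_AM$ on left $A$-modules. Each $TM$ carries two left $A$-actions, $a\lact(v\otimes m)=s(a)v\otimes m$ and $a\blact(v\otimes m)=vt(a)\otimes m$. Product, unit, coproduct, and counit of $V$ induce natural maps
\[
\mu\colon T({}_\lact TM)\to TM,\quad \iota\colon M\to TM,\quad
\delta\colon TM\to T({}_\blact TM),\quad \partial\colon TM\to M .
\]
One recovers $V$ from these six operations by taking $M=A$.

\begin{definition}
The \emph{dual functor} of a left bialgebroid $(U,A)$ is $T_UM:=\Hom_A(U,M)$, with the operations
\begin{equation}\label{eq:six}
\begin{aligned}
(a\lact f)(u)&=f(t(a)u), & (\mu\Phi)(u)&=\Phi(u_{(2)})(u_{(1)}), & (\iota m)(u)&=\gve(u)m,\\
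(a\blact f)(u)&=f(us(a)), & (\delta f)(u')(u)&=f(uu'), & \partial f&=f(1).
\end{aligned}
\end{equation}
An \emph{isomorphism} between functors with six such operations is a natural isomorphism preserving all of them.
\end{definition}

We abbreviate $T=T_U$ when no confusion can arise. By the Yoneda lemma, $T_U$ and its operations determine the bialgebroid $U$. If $U$ is finitely generated projective, the natural map
\begin{equation}\label{eq:ev}
U_*\otimes_AM\to T_UM,\qquad \psi\otimes m\mapsto\psi(-)m,
\end{equation}
is bijective. By \eqref{eq:dual}, it then identifies $T_U$ with the functor of the right bialgebroid $U_*$.

We also define the \emph{Galois map} $\beta\colon T({}_\lact TM)\to T({}_\blact TM)$ by
\[
(\beta\Phi)(u')(u)=\Phi(u_{(2)})(u_{(1)}u').
\]
In the finite case this is the map $v'\otimes v\mapsto v^{(1)}\otimes v'v^{(2)}$ of $U_*$, tensored with $M$. In general, regard $\Phi$ as the map $u\otimes u'\mapsto\Phi(u')(u)$. Then $\beta=\Hom_A(\alpha,M)$, where $\alpha$ is the Hopf-Galois map \eqref{eq:alpha} of $U$.

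\subsection{Braided commutative algebras}
The axioms for a BCA over a right bialgebroid can be written in terms of $T$ alone. Let $R$ be an $A$-ring. We write $\nu\colon R\otimes_AM\to M$ for the action on a left $R$-module $M$; for $M=R$ this is the product.

\begin{definition}
A \emph{BCA structure over $T$} on $R$ consists of a $k$-linear map $\lambda\colon R\to TR$ and maps $\kappa_r\colon TM\to R\otimes_AM$, natural in $M$ and $k$-linear in $r\in R$, subject to the following axioms. We put $\kappa(r\otimes f):=\kappa_rf$.
\begin{itemize}
\item[(D1)] $\lambda(ar)=a\blact\lambda(r)$, \ $a\lact\lambda(r)=T(x\mapsto xa)\lambda(r)$, \ $\delta\lambda=T(\lambda)\lambda$, \ $\partial\lambda=\id$.
\item[(D2)] $\kappa_{ra}f=\kappa_r(a\lact f)$, \ $\kappa_r(a\blact f)=a\kappa_rf$, \ $\kappa_r\mu=\kappa\kappa_r$, \ $\kappa_r\iota m=r\otimes m$.
\end{itemize}
Given these, define $\sigma_r,\tau_r\colon TM\to T(R\otimes_AM)$ by
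\[
\sigma_r:=T(\kappa_r)\,\delta,\qquad
\tau_r:=\mu\,T\big(m\mapsto T(-\otimes m)\lambda(r)\big),
\]
and put $\tau(r\otimes f):=\tau_rf$. The remaining axioms are:
\begin{itemize}
\item[(D3)] $\tau(\kappa_r\delta f)=\mu\,T(x\mapsto\sigma_xf)\lambda(r)$.
\item[(D4)] $\lambda(rr')=T(\nu)\tau_r\lambda(r')$, \ $\lambda(1)=\iota(1)$.
\item[(D5)] $\kappa_{rr'}f=(\nu\otimes M)(R\otimes\kappa_{r'})\kappa_r\delta f$, \ $\kappa_1f=1\otimes\partial f$.
\item[(D6)] $rr'=\nu\kappa_{r'}\lambda(r)$.
\end{itemize}
\end{definition}

For $T=V\otimes_A-$, write $\lambda(r)=r^{(-1)}\otimes r^{(0)}$ and $\kappa_r(v\otimes m)=rv\otimes m$. Then
\begin{equation}\label{eq:stV}
\sigma_r(v\otimes m)=v^{(1)}\otimes rv^{(2)}\otimes m,\qquad
\tau_r(v\otimes m)=vr^{(-1)}\otimes r^{(0)}\otimes m .
\end{equation}
So (D1)--(D6) are the usual axioms of \S\ref{app:right}: comodule, module, Yetter-Drinfeld condition, comodule algebra, module algebra, and braided commutativity.

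\begin{lemma}\label{lem:bca}
For every left bialgebroid $U$, the formulas
\[
\lambda(r)(u)=ur,\qquad \kappa_rf=r_{[0]}\otimes f(r_{[1]})
\]
give a bijection between BCA structures on $R$ over $U$ and over $T_U$.
\end{lemma}

\begin{proof}
A map $\lambda$ is a bilinear map $(u,r)\mapsto ur$ with $(s(a)u)r=a(ur)$. By the Yoneda lemma, a family $\kappa_r$ is given by the displayed formula for a unique element $\rho(r)=\kappa_r(\id_U)\in R\otimes_AU$. We compare with the axioms (Y1)--(Y6) of \S\ref{app:bca}.

By \eqref{eq:six}, (D1) says that $u(ar)=(us(a))r$, $(t(a)u)r=(ur)a$, $(uu')r=u(u'r)$, and $1r=r$. This is (Y1). The first two identities of (D2) are right linearity and the Takeuchi property of $\rho$, with $R\otimes f$ applied; take $f=\id_U$ for the converse. The third reads
\[
r_{[0]}\otimes\Phi(r_{[1](2)})(r_{[1](1)})=r_{[0][0]}\otimes\Phi(r_{[1]})(r_{[0][1]}).
\]
It follows from coassociativity, and implies it for $M=U_\ract\otimes_AU$ and $\Phi(u')(u)=u\otimes u'$. The fourth is counitality. Hence (D2) is equivalent to (Y2).

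Assuming these, we have
\begin{equation}\label{eq:stU}
(\sigma_rf)(u)=r_{[0]}\otimes f(r_{[1]}u),\qquad
(\tau_rf)(u)=u_{(1)}r\otimes f(u_{(2)}).
\end{equation}
In particular $\sigma_{ar}f=a\lact\sigma_rf$ and $\tau_{ra}f=\tau_r(a\blact f)$, so both sides of (D3) are defined. Evaluated at $u$, they are
\[
u_{(1)}r_{[0]}\otimes f(u_{(2)}r_{[1]})
\qquad\text{and}\qquad
(u_{(2)}r)_{[0]}\otimes f\big((u_{(2)}r)_{[1]}u_{(1)}\big).
\]
Thus (D3) is equivalent to (Y3). Axiom (D4) evaluated at $u$ is (Y4). The right hand sides in (D5) are $r_{[0]}r'_{[0]}\otimes f(r'_{[1]}r_{[1]})$ and $1\otimes f(1)$, so (D5) is equivalent to (Y5). Finally, $\nu\kappa_{r'}\lambda(r)=r'_{[0]}(r'_{[1]}r)$, so (D6) is (Y6).
\end{proof}

\subsection{The locally projective case}\label{sub:locproj}
A \emph{local basis} for a finite set $X\subset U$ is a finite family $(\psi_i,u_i)$ in $U_*\times U$ with $x=\sum_i\psi_i(x)\lact u_i$ for all $x\in X$. One calls $U$ \emph{locally projective} if every finite subset has a local basis. Projective modules have this property.

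Give $TM$ the topology of pointwise convergence, with $M$ discrete. In $U_*=TA$, the annihilators $X^\perp$ of finite sets form a basis of open right $A$-submodules. Put
\[
U_*\hot_AM:=\varprojlim\nolimits_X\,(U_*/X^\perp)\otimes_AM .
\]

\begin{lemma}\label{lem:locproj}
Let $U$ be locally projective.
\begin{enumerate}
\item The map \eqref{eq:ev} extends to a homeomorphism $U_*\hot_AM\to TM$.
\item For every right $A$-module $N$, evaluation identifies $N\otimes_AU$ with the continuous $A$-linear maps from $U_*$ to the discrete module $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\psi_i,u_i)$ be a local basis for $X$. Then
\begin{equation}\label{eq:local}
\psi\equiv\textstyle\sum_i\psi_i\bract\psi(u_i)\mod X^\perp\qquad\text{for all }\psi\in U_*.
\end{equation}
Hence each $z\in U_*\otimes_AM$ has the same image in $(U_*/X^\perp)\otimes_AM$ as $\sum_i\psi_i\otimes z(u_i)$. So if an element of $U_*\hot_AM$ evaluates to $f$, its $X$-component is $\sum_i\psi_i\otimes f(u_i)$. This shows that the evaluation map, which is continuous, is a homeomorphism onto its image.

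Given $f\in TM$ and a finite set $Y$, a local basis for $Y$ provides some $z_Y\in U_*\otimes_AM$ that agrees with $f$ on $Y$. The class of $z_Y$ modulo $X^\perp$ is independent of $Y\supset X\cup\{u_i\}$, and these classes form a preimage of $f$. This proves (i).

For (ii), a continuous map $\phi$ kills some $X^\perp$, so by \eqref{eq:local} it comes from $\sum_i\phi(\psi_i)\otimes u_i$. If $z=\sum_jn_j\otimes x_j$ with $x_j\in X$, then $z=\sum_iz(\psi_i)\otimes u_i$, which gives injectivity.
\end{proof}

Thus $U_*$ is a complete topological right bialgebroid, with coproduct
\[
\delta\colon U_*\to U_*\hot_AU_*\simeq\Hom_A(U_\bract\otimes_AU,A),
\]
where the codomain also carries the topology of pointwise convergence.

By (ii), a family $\kappa$ amounts to continuous right $A$-linear maps $\psi\mapsto r\psi:=\kappa_r\psi$ from $U_*$ to $R$. Equalities in $R\otimes_AU$ and $R\otimes_AU\otimes_AU$ can be tested on one and two elements of $U_*$, respectively, so the axioms need only be checked on such elements. Therefore \emph{a BCA over $T_U$ is a discrete right $U_*$-module with a coaction $R\to U_*\hot_AR$ satisfying the usual axioms.} We call it a BCA over $U_*$.

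\section{Dualising action bialgebroids}\label{sec:action}

We now form the action construction on the dual side and identify it with the dual of $R\#U$.

\subsection{Arbitrary bialgebroids}
\begin{definition}
Let $R$ be a BCA over $T$. Then $T\#R$ is the functor $M\mapsto TM$ on left $R$-modules, with the $R$-actions
\[
r\lact f:=T(\nu)\sigma_rf,\qquad r\blact f:=T(\nu)\tau_rf,
\]
and with the maps $\mu,\iota,\delta,\partial$, and $\beta$ of $T$.
\end{definition}

These actions extend the two $A$-actions, so the definition makes sense. For $T=V\otimes_A-$ we have $(V\#R)\otimes_RM=V\otimes_AM$. Comparing \eqref{eq:stV} with \eqref{eq:right} shows that $T\#R$ is then the functor of the right action bialgebroid $V\#R$. The next theorem therefore contains \cite[Thm.~2.7]{CGK}.

\begin{theorem}\label{thm:general}
Let $R$ be a BCA over an arbitrary left bialgebroid $U$. Restriction along $U\to R\#U$ is an isomorphism
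\[
\theta\colon T_{R\#U}\xrightarrow{\ \simeq\ }T_U\#R ,
\]
and it intertwines the Galois maps. These are bijective for all $M$ if and only if $R\#U$ is right Hopf, if and only if $R\otimes_A\alpha$ is bijective. In particular, they are bijective if $U$ is right Hopf.
\end{theorem}

\begin{proof}
The map $\theta\colon\Hom_R(R\otimes_AU,M)\to\Hom_A(U,M)$ is bijective and natural in $M$. For $f=\theta g$ and $u\in U$, the relations \eqref{eq:smash} give
\begin{align*}
(r\lact g)(u)&=g(t(r)u)=g\big(s(r_{[0]})r_{[1]}u\big)=r_{[0]}f(r_{[1]}u),\\
(r\blact g)(u)&=g(us(r))=g\big(s(u_{(1)}r)u_{(2)}\big)=(u_{(1)}r)f(u_{(2)}).
\end{align*}
By \eqref{eq:stU}, these equal $(r\lact f)(u)$ and $(r\blact f)(u)$. The formulas for $\mu,\iota,\delta,\partial,\beta$ involve only the product, unit, coproduct, and counit, which $U\to R\#U$ preserves. So $\theta$ commutes with these five maps.

Consequently, the Galois map at $M$ is identified both with $\Hom_R(\alpha_{R\#U},M)$ and with $\Hom_A(\alpha,M)=\Hom_R(R\otimes_A\alpha,M)$. The remaining claims follow from the Yoneda lemma.
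\end{proof}

\subsection{The topological form and its range}
\begin{theorem}\label{thm:top}
Consider the map
\[
U_*\otimes_AR\to\Hom_R(R\#U,R),\qquad
\psi\otimes r\mapsto\{r'\otimes u\mapsto r'\psi(u)r\}.
\]
\begin{enumerate}
\item Let $U$ be locally projective. Then the formulas \eqref{eq:right} extend uniquely by continuity to a topological right bialgebroid structure $U_*\hsm R$ on $U_*\hot_AR$. The map above extends to an isomorphism $U_*\hsm R\simeq\Hom_R(R\#U,R)$.
\item Let $U$ be a bialgebra over $k$. If the map has dense image for every BCA $R$, then $U$ is locally projective.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Local bases extend $R$-linearly, so $R\#U$ is locally projective over $R$ and its dual is a complete right bialgebroid. Lemma \ref{lem:locproj} and Theorem \ref{thm:general} identify this dual homeomorphically with $U_*\hot_AR=TR$. Its source, target, coproduct, and counit become $\iota$, $r\mapsto r\blact\iota(1)=\lambda(r)$, $\delta$, and $\partial$. By naturality of $\delta$ and $\partial$, these are given on simple tensors by \eqref{eq:right}.

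The product becomes $f*g=\mu\,T(r\mapsto r\lact g)f$, that is,
\[
(f*g)(u)=f(u_{(2)})_{[0]}\;g\big(f(u_{(2)})_{[1]}u_{(1)}\big).
\]
This depends on finitely many values of $f$ and, given those, on finitely many values of $g$. So the product is continuous. For $f=\psi\otimes r$ it equals $\psi\,(r\lact g)$, where $\psi$ multiplies the first factor of $U_*\hot_AR$ from the left. For $g=\psi'\otimes r'$, the definition of $\sigma_r$ gives $r\lact g=\psi'^{(1)}\otimes(r\psi'^{(2)})r'$. This is the product in \eqref{eq:right}. Uniqueness holds because $U_*\otimes_AR$ is dense.

(ii) Let $R=k\oplus U$ be the square-zero extension of $k$ by the module $U$, with trivial action and coaction. It is a BCA. Let $f\in\Hom_k(U,R)$ be the inclusion of the second summand. If $\sum_i\psi_i\otimes(c_i,u_i)$ agrees with $f$ on a finite set $X$, then $(\psi_i,u_i)$ is a local basis for $X$.
\end{proof}

\begin{exs}\label{ex:linear}\
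\begin{enumerate}
\item In general, $(R\#U)_*$ cannot be built from $U_*$ and $R$. The bialgebra $U=\mathbb Z[x]/(2x,x^2)$ with $x$ primitive has $U_*=\mathbb Z$, as does the trivial bialgebra $\mathbb Z$. For $R=\mathbb F_2$, the duals of the two action bialgebroids have dimensions $2$ and $1$.
\item Passing to finite duals does not avoid the completion. Let $k$ be a field of characteristic zero, and let $U=k[\xi]$ act on $R=k[y]$ by $\xi=d/dy$, with trivial coaction. Letting $\xi$ act by $d/dy+y$ instead defines an $R\#U$-module that is free of rank one over $R$. Its matrix coefficient $\xi^n\mapsto(d/dy+y)^n1$ takes values of unbounded degree, so it does not lie in $U_*\otimes R$.
\end{enumerate}
\end{exs}

\section{Quantum duality for arbitrary action bialgebroids}\label{sec:quantum}

In this section $k$ is a field of characteristic zero, and all structures are $k[[h]]$-linear. A module is \emph{topologically free} if it is $h$-adically complete and has no $h$-torsion. We write $\bar M=M/hM$ and $n_+=\max(n,0)$.

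\subsection{Quantum groupoids}
An \emph{$h$-adic left bialgebroid} is a pair $(U,A)$ of topologically free algebras with compatible left bialgebroid structures modulo all powers of $h$. It is \emph{QUE} if $\bar U$ is the enveloping bialgebroid $V\!L$ of a finitely generated projective Lie-Rinehart algebra $(L,\bar A)$.

A \emph{left QFS bialgebroid} is a topological left bialgebroid $(F,A)$, with $F$ and $A$ topologically free, such that $\bar F$ is the jet bialgebroid of such an $L$. Here, putting
\[
J:=\ker\gve,\qquad I:=\gve^{-1}(hA)=J+hF,
\]
one requires that $F$ be $I$-adically complete, and the coproduct takes values in the $I$-adically completed tensor product. The ring $\bar F$ is commutative and complete for $\fm:=\bar J$. Its associated graded ring is $\Sym_{\bar A}E$, where $E=\fm/\fm^2\simeq L^*$.

We use two results from \cite[\S5 \& \S6.1]{CG}, each of which also holds with left and right exchanged.
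\begin{itemize}
\item[(Q1)] The functor $U\mapsto U_*$ is an antiequivalence from left QUE to right QFS bialgebroids over $A$. A quasi-inverse is the $I$-adically continuous dual.
\item[(Q2)] For a left QFS bialgebroid $F$, the $h$-adic completion $F^\vee$ of $F^\times:=\sum_nh^{-n}I^n\subset F[h^{-1}]$ is a left QUE bialgebroid, whose structure maps extend those of $F$. Modulo $h$ it is $V(L^*)$, for a Lie-Rinehart structure on $L^*$ induced by $F$.
\end{itemize}
The second Drinfeld functor is defined by $U':={}^*\big((U_*)^\vee\big)$, see \cite[\S6.2]{CG}.

We need a Poincar\'e-Birkhoff-Witt statement of a familiar kind, cf.\ \cite{Ga1,CG}.

\begin{lemma}\label{lem:pbw}
Let $F$ be a left QFS bialgebroid. There are elements $x_1,\dots,x_d\in J$ and finitely generated projective left $A$-submodules $P_n\subset F$, with $P_0=s(A)$, such that $P_n$ lies in the $s(A)$-span of the words of length $n$ in the $x_i$, and
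\[
F=\prod_{n\ge0}P_n,\qquad J=\prod_{n\geq1}P_n,\qquad I^m=\prod_{n\ge0}h^{(m-n)_+}P_n .
\]
\end{lemma}

\begin{proof}
Choose $x_i\in J$ whose classes generate $E$. The span $W_n$ of the words of length $n$ surjects onto $\fm^n/\fm^{n+1}=\Sym^nE$. Since idempotents lift, $\Sym^nE$ is the reduction of a finitely generated projective $A$-module $P_n$, and the map $P_n\to\Sym^nE$ lifts to $W_n$. Take $P_0=s(A)$. Summation $\prod P_n\to F$ is a map of topologically free modules which is bijective modulo $h$, so it is bijective. The formula for $J$ follows.

We have $[F,F]\subset hF$ and $[J,J]\subset J\cap hF=hJ$, whence $[I,I]\subset hI$. With $I^{-1}:=F$, the graded ring
\[
G=\bigoplus_{m\ge0}I^m/(I^{m+1}+hI^{m-1})
\]
is therefore commutative, and it is generated by $G_0=\bar A$ and $G_1=E$. The composite of the surjections $\Sym E\to G\to\bigoplus\fm^m/\fm^{m+1}$ is bijective, so both are bijective. Hence $I^m=P_m+I^{m+1}+hI^{m-1}$. Iterating and using completeness, we get $I^m=\prod_{n\ge m}P_n+hI^{m-1}$. Induction on $m$ finishes the proof.
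\end{proof}

For a topologically free right $A$-module $M$, the lemma gives
\begin{equation}\label{eq:tens}
M\hot_AF:=\varprojlim_m M\otimes_AF/I^m=\prod_nM\otimes_AP_n .
\end{equation}
It also shows that $F^\times$ consists of the $f\in F[h^{-1}]$ whose components $f_n$ lie in $h^{-n}P_n$. Hence
\begin{equation}\label{eq:Fvee}
F^\vee=\text{the $h$-adic completion of }\textstyle\bigoplus_nh^{-n}P_n .
\end{equation}
In particular, the $h$-adically completed product $M\hot_AF^\vee$ is topologically free.

By \eqref{eq:tens} with $M=F$, each $\Delta f$ is a series whose second factors tend to zero. The splittings $F=s(A)\oplus J=t(A)\oplus J$ and counitality give, for $j\in J$,
\begin{equation}\label{eq:deltaj}
\Delta j=j\otimes1+1\otimes j+\textstyle\sum j'\otimes j'',\qquad j',j''\in J,\quad j''\to0 .
\end{equation}

\subsection{Action bialgebroids of quantum groupoids}
A BCA over an $h$-adic bialgebroid $U$ is a topologically free $A$-ring $R$ with compatible BCA structures modulo all powers of $h$. We write $R\hsm U$ for the inverse limit of the corresponding action bialgebroids.

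A BCA over a QFS bialgebroid $F$ is a topologically free $A$-ring $R$ with an action such that each map $f\mapsto fr$ is continuous, and a coaction $R\to R\hot_AF$, satisfying (Y1)--(Y6). The Sweedler sums are now convergent series. We write $R\hsm F$ for $R\hot_AF$ with the structure \eqref{eq:smash}. In neither case do we impose any condition modulo $h$.

\begin{prop}\label{prop:hadic}
Let $U$ be a left QUE bialgebroid. The BCAs over $U$ are the same as those over the right QFS bialgebroid $U_*$, and $(R\hsm U)_*\simeq U_*\hsm R$ for each of them.
\end{prop}

\begin{proof}
Write $U_*=\prod P_n$, using the right-handed Lemma \ref{lem:pbw}. By (Q1), $U$ is the completed direct sum of the duals of the $P_n$. So $U/h^cU$ is projective over $A/h^cA$, its dual is $U_*/h^cU_*$, and on this dual the topology of pointwise convergence is the $I$-adic one. Apply Lemma \ref{lem:bca}, \S\ref{sub:locproj}, and Theorem \ref{thm:top} over $k[h]/(h^c)$, and take the limit over $c$.
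\end{proof}

By (Q1), every QFS bialgebroid is such a dual, on one side or the other. So the proposition and its mirror image also show that $R\hsm F$ is always a topological bialgebroid with continuous product.

\subsection{The envelope of a BCA}
\begin{definition}
Let $R$ be a BCA over a left QFS bialgebroid $F$. Put $\cF:=R\hsm F$ and $\cI:=\gve^{-1}(hR)\subset\cF$.
\begin{enumerate}
\item Let $\cF^\times:=\sum_nh^{-n}\cI^n\subset\cF[h^{-1}]$, and let $\cF^\vee$ be its $h$-adic completion.
\item Let $R^\times$ be the smallest subalgebra of $R[h^{-1}]$ that contains $R$ and is stable under $h^{-1}I$. Its $h$-adic completion $R^\vee$ is the \emph{envelope} of $R$, with canonical map $\pi\colon R\to R^\vee$.
\end{enumerate}
\end{definition}

In general $\cI$ is only a left ideal, and $\cF^\times$ is the subalgebra generated by $h^{-1}\cI$. The envelope has a universal property. Let $Q$ be a topologically free $F$-module algebra with $JQ\subset hQ$. Then every $F$-linear algebra map $R\to Q$ factors uniquely through $\pi$, since the preimage of $Q$ in $R[h^{-1}]$ contains $R^\times$.

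The definitions of $F^\times$, $\cF^\times$, and $R^\times$ also make sense in the \emph{ordinary case}. There $F$ is any left bialgebroid without topology over any commutative ring, $h$ is any element of that ring, $R$ is any BCA, and $\cF=R\#F$. All objects are then replaced by their images after inverting $h$.

\begin{prop}\label{prop:key}
In both the QFS and the ordinary case:
\begin{enumerate}
\item For $r\in R^\times$, both $s(r)$ and $t(r)$ lie in $\cF^\times$, and $s(r)-t(r)\in h\cF^\times$.
\item We have $\cF^\times=\cG$, where $\cG:=s(R^\times)F^\times$ in the ordinary case, and
\[
\cG:=\{X\in\cF[h^{-1}]\mid X_n\in R^\times\otimes_Ah^{-n}P_n\text{ for all }n\}
\]
in the QFS case. Here $X_n$ is the $n$-th component of $X$ with respect to \eqref{eq:tens}.
\end{enumerate}
In particular, $\gve(\cF^\times)=R^\times$.
\end{prop}

\begin{proof}
We treat the two cases together. In the ordinary case, \eqref{eq:deltaj} and all other series below are finite sums, and Step 0 is not needed.

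\emph{Step 0: series.} The subgroups $\cF_m:=\prod_nh^{(m-n)_+}R\otimes_AP_n$ form a basis of neighbourhoods of zero in $\cF$, and $\cF_1=\cI$. We claim that $\cF_m\subset\cI^m$. Let $X\in\cF_m$. A component $X_n$ with $n<m$ lies in $h^{m-n}s(R)I^n\subset\cI^m$. By Lemma \ref{lem:pbw}, the sum of the other components is a series $\sum_{|w|\ge m}s(r_w)x_w$ over words $w$. Splitting off the last $m$ letters, we can write it as the finite sum
\[
\sum_{|v|=m}\Big(\sum_{w}s(r_{wv})x_{w}\Big)x_v\in\cI^m .
\]

Call a series in $\cF[h^{-1}]$ \emph{convergent} if it converges inside some $h^{-N}\cF$. Both $\cF^\times$ and $\cG$ contain $h^{-m}\cF_m$ for all $m$. So each of $h^c\cF^\times$ and $h^c\cG$ meets $h^{-N}\cF$ in an open subgroup, and contains the sum of any convergent series whose terms it contains. We use this without further mention.

\emph{Step 1: $s(R^\times),t(R^\times)\subset\cF^\times$.} For $j\in J$ and $r\in R[h^{-1}]$, Eqs.~\eqref{eq:smash} and \eqref{eq:deltaj} give
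\begin{equation}\label{eq:comm}
s(jr)=[j,s(r)]-\textstyle\sum s(j'r)j'',\qquad
t(jr)=[j,t(r)]-\textstyle\sum t(j''r)j' .
\end{equation}
Both series converge, because $j''\to0$ and $j''r\to0$. Let
\[
B:=\{r\in R[h^{-1}]\mid s(fr),\,t(fr)\in\cF^\times\text{ for all }f\in F\}.
\]
This is an $F$-submodule containing $R$. It is a subalgebra, since $f(rr')=\sum(f_{(1)}r)(f_{(2)}r')$. As $J\subset h\cF^\times$, Eq.~\eqref{eq:comm} shows that $s(jr),t(jr)\in h\cF^\times$ for $r\in B$ and $j\in J$. Since $J$ is a left ideal, it follows that $h^{-1}jr\in B$. Thus $B$ is stable under $h^{-1}I=F+h^{-1}J$, and so $R^\times\subset B$.

\emph{Step 2: $s\equiv t$.} Let $C:=\{r\in R^\times\mid s(r)-t(r)\in h\cF^\times\}$. It contains $R$, because $s(r)-t(r)\in\ker\gve\subset\cI$ for $r\in R$. It is a subalgebra, because source and target commute:
\[
s(rr')-t(rr')=s(r)\big(s(r')-t(r')\big)+t(r')\big(s(r)-t(r)\big).
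\]
For $r\in R^\times$ we have $j'r,j''r\in hR^\times$. By Step 1, the two series in \eqref{eq:comm} then lie in $h^2\cF^\times$, so
\[
s(h^{-1}jr)-t(h^{-1}jr)\equiv[h^{-1}j,\,s(r)-t(r)]\mod h\cF^\times .
\]
Hence $C$ is stable under $h^{-1}J$, and therefore under $h^{-1}I=s(A)+h^{-1}J$. So $C=R^\times$, which proves (i).

\emph{Step 3: $\cF^\times=\cG$.} We have $s(R^\times)F^\times\subset\cG$, and every element of $\cG$ is the sum of a convergent series with terms in $s(R^\times)F^\times$. Step 1 therefore gives $\cG\subset\cF^\times$.

For the converse, since $1\in\cG$, it suffices to show that $h^{-1}\cI\,\cG\subset\cG$. An element of $h^{-1}\cI$ is the sum of an element of $s(R)$ and a convergent series of terms $s(r')h^{-1}j$, with $r'\in R$ and $j\in J$. By continuity of the product, we only need to consider $s(r')h^{-1}j\,s(r)g$ with $r\in R^\times$ and $g\in F^\times$. By \eqref{eq:comm},
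\[
h^{-1}j\,s(r)=s(h^{-1}jr)+s(r)h^{-1}j+\textstyle\sum s(j'r)h^{-1}j'' .
\]
So the product in question is a convergent series with terms in $s(R^\times)F^\times$, and it lies in $\cG$. This proves (ii), and applying $\gve$ gives the last claim.
\end{proof}

\begin{rem}
In the ordinary case, taking $R=A$ shows that $F^\times$ contains $s(A^\times)$. Part (ii) then says that $(R\#F)^\times$ is the quotient of $R^\times\otimes_{A^\times}F^\times$ by its $h$-power torsion. No flatness, finiteness, or commutativity is needed for this.
\end{rem}

\subsection{The Drinfeld functors}
\begin{theorem}\label{thm:vee}
Let $R$ be any BCA over a left QFS bialgebroid $F$, and let $\cF=R\hsm F$.
\begin{enumerate}
\item The envelope $R^\vee$ is a BCA over $F^\vee$, with $\pi$ respecting actions and coactions. Its coaction is trivial modulo $h$, and $\overline{R^\vee}$ is commutative.
\item There is a unique structure of $h$-adic left bialgebroid over $R^\vee$ on the algebra $\cF^\vee$ for which $(\cF,R)\to(\cF^\vee,R^\vee)$ is a morphism. With this structure,
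\[
(R\hsm F)^\vee\simeq R^\vee\hsm F^\vee .
\]
This is a QUE bialgebroid, which quantises $V(\overline{R^\vee}\otimes_{\bar A}L^*)$.
\item The following are equivalent: $\pi$ is an isomorphism; the action of $F$ on $R$ extends to $F^\vee$; $JR\subset hR$. If they hold, then $\bar R$ is commutative.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X\in\cG\cap h^{-N}\cF$. Then $X_n\in h^cR\otimes_Ah^{-n}P_n$ for $n\geq N+c$. So taking components defines a surjection
\[
\cG\to\bigoplus_n(R^\times/h^cR^\times)\otimes_Ah^{-n}P_n ,
\]
whose kernel is $h^c\cG$ by the definition of $\cG$. Proposition \ref{prop:key} and \eqref{eq:Fvee} now give an isomorphism of $k[[h]]$-modules
\[
\Theta\colon\cF^\vee\xrightarrow{\ \simeq\ }R^\vee\hot_AF^\vee .
\]
On $\cF$ it is the map $\Pi\colon R\hot_AF\to R^\vee\hot_AF^\vee$ induced by $\pi$ and $F\to F^\vee$, which is continuous because $I^m\subset h^mF^\vee$.

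We shall \emph{clear denominators} in the following sense. The algebras $R^\times$, $F^\times$, $\cF^\times$ have dense image in their completions, and each of their elements is carried into $R$, $F$, $\cF$ by a power of $h$. So a $k[[h]]$-multilinear identity on the completions, with values in a topologically free module, holds as soon as it holds on the images of $R$, $F$, $\cF$.

(i) By construction $F^\times$ acts on $R^\times$, so $F^\vee$ acts on $R^\vee$. By Proposition \ref{prop:key}(i), $t$ maps $R^\times$ to $\cF^\times$. Completing and composing with $\Theta$, we obtain
\[
\rho^\vee\colon R^\vee\to R^\vee\hot_AF^\vee,\qquad\rho^\vee\pi=\Pi\rho .
\]
The axioms (Y1)--(Y6) are multilinear identities with values in $R^\vee$, $R^\vee\hot_AF^\vee$, or $R^\vee\hot_AF^\vee\hot_AF^\vee$, all of which are topologically free. On $\pi(R)$ and $F$ they are the images of the axioms for $R$. Clearing denominators gives first (Y1) and (Y2), and then (Y3)--(Y6), whose two sides are by then well defined.

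Proposition \ref{prop:key}(i) also gives $\rho^\vee(r)\equiv r\otimes1$ modulo $h$. Then (Y6) yields $rr'\equiv r'r$ modulo $h$.

(ii) Since $\pi$ respects actions and coactions, \eqref{eq:smash} shows that $\Pi$ is a morphism of bialgebroids $R\hsm F\to R^\vee\hsm F^\vee$. Clearing denominators, $\Theta$ is multiplicative. Transport along $\Theta$ gives the required structure on $\cF^\vee$. For uniqueness, clearing denominators determines the source, target, and counit. This fixes the topologically free module $\cF^\vee\hot_{R^\vee}\cF^\vee\simeq\cF^\vee\hot_AF^\vee$, and the same argument then determines the coproduct.

Modulo $h$ we obtain $\overline{R^\vee}\#V(L^*)$, with commutative base and trivial coaction. Consider the action Lie-Rinehart algebra $\overline{R^\vee}\otimes_{\bar A}L^*$, which is finitely generated projective. The natural map from its enveloping bialgebroid to $\overline{R^\vee}\#V(L^*)$ is bijective by the Poincar\'e-Birkhoff-Witt theorem \cite{Ri}, as both sides have associated graded ring $\overline{R^\vee}\otimes_{\bar A}\Sym L^*$.

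(iii) If $\pi$ is an isomorphism, the action extends by (i). If the action extends, then $JR=h(h^{-1}J)R\subset hR$. If $JR\subset hR$, then $R^\times=R$, so $\pi$ is an isomorphism. The commutativity of $\bar R$ then follows from (i).
\end{proof}

For a BCA $R$ over a left QUE bialgebroid $U$, we define $(R\hsm U)'$ by the same formula as $U'$, namely as ${}^*\big(((R\hsm U)_*)^\vee\big)$. The last dual is taken over the base algebra of $((R\hsm U)_*)^\vee$. Let $R^\vee$ be the envelope of $R$ for the right action $r\psi=r_{[0]}\psi(r_{[1]})$ of $U_*$.

\begin{theorem}\label{thm:prime}
Let $R$ be any BCA over a left QUE bialgebroid $U$. Then $R^\vee$ is a BCA over $U'$ whose action is trivial modulo $h$, and
\[
(R\hsm U)'\simeq R^\vee\hsm U'
\]
is a left QFS bialgebroid over $R^\vee$. The map $\pi$ is an isomorphism if and only if $\rho(r)\equiv r\otimes1$ modulo $h$ for all $r\in R$. In that case $\bar R$ is commutative.
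\end{theorem}

\begin{proof}
By Proposition \ref{prop:hadic}, $R$ is a BCA over $U_*$ and $(R\hsm U)_*\simeq U_*\hsm R$. Put $W:=(U_*)^\vee$. By the right-handed Theorem \ref{thm:vee}, $R^\vee$ is a BCA over $W$, and
\[
\big((R\hsm U)_*\big)^\vee\simeq W\hsm R^\vee
\]
is a right QUE bialgebroid. Now apply the mirror image of Proposition \ref{prop:hadic} to $W$. It shows that $R^\vee$ is a BCA over ${}^*W=U'$ and that ${}^*(W\hsm R^\vee)\simeq R^\vee\hsm U'$. This is a left QFS bialgebroid by (Q1). The action of $U'$ is transposed to the coaction of $W$, so it is trivial modulo $h$.

By Theorem \ref{thm:vee}(iii), $\pi$ is an isomorphism exactly when $r\psi\in hR$ for all $r\in R$ and $\psi\in\ker\partial$, and then $\bar R$ is commutative. We have $U_*=\ker\partial\oplus\gve(-)A$, and the second summand annihilates $\rho(r)-r\otimes1$ by counitality. So the condition says that all of $U_*$ annihilates $\rho(r)-r\otimes1$ modulo $h$. By Lemma \ref{lem:locproj}(ii) for $\bar U$, this means that $\rho(r)\equiv r\otimes1$ modulo $h$.
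\end{proof}

When $R^\vee=R$, Theorems \ref{thm:vee} \& \ref{thm:prime} give the isomorphisms of \cite[Thms.~3.13 \& 3.14]{CGK}. We end with examples outside that case.

\begin{exs}\label{ex:quantum}\
\begin{enumerate}
\item Let $F=k[[x,h]]$ with $x$ primitive, and let $D$ be a locally nilpotent derivation of a commutative algebra $Q$. Then $R=Q[[h]]$ is a BCA, with $x$ acting by $D$ and with trivial coaction. Let $Q_n$ be the ideal generated by the products $D^{n_1}q_1\cdots D^{n_l}q_l$ with $\sum n_i\ge n$, so that $Q_n=Q$ for $n\le 0$. Since $Q_mQ_n\subset Q_{m+n}$ and $DQ_n\subset Q_{n+1}$, the algebra $R^\times$ consists of the Laurent series $\sum h^iq_i$ with $q_i\in Q_{-i}$. Hence
\[
\overline{R^\vee}=\bigoplus_{n\ge0}Q_n/Q_{n+1}.
\]
This is nonzero if and only if $Q_1\ne Q$, that is, if and only if the vector field $D$ has a zero. For $Q=k[y,z]$ and $D=y\,\partial_z$ we find $R^\vee=k[w,z][[h]]$ with $y=hw$, and $h^{-1}x$ acts by $w\,\partial_z$. By Proposition \ref{prop:hadic}, these are also examples for Theorem \ref{thm:prime}.

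\item One might hope to replace $R^\vee$ in Theorem \ref{thm:prime} by the largest subalgebra $R'\subset R$ on which $U'$ coacts. This subalgebra is not an invariant of the bialgebroid $R\hsm U$. Take $R=U=k[x,y][[h]]$ with $x,y$ primitive, with trivial action and with $\rho=\Delta$. Then $s\otimes t$ identifies $R\hsm U$ with the pair bialgebroid $R\hot R$, so every algebra automorphism of $R$ extends to it. But $R'=U'=k[[h,hx,hy]]$ is not preserved by the automorphism $x\mapsto x$, $y\mapsto y+x^2$.
\end{enumerate}
\end{exs}

\appendix

\section{Bialgebroids and their braided commutative algebras}

\subsection{}
For a left bialgebroid $(U,A,s,t,\Delta,\gve)$, put $u\ract a=t(a)u$ and $u\bract a=us(a)$. The coproduct takes values in $U_\ract\otimes_AU$ and satisfies $u_{(1)}t(a)\otimes u_{(2)}=u_{(1)}\otimes u_{(2)}s(a)$. The kernel of $\gve$ is a left ideal. One calls $U$ \emph{right Hopf} if
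\begin{equation}\label{eq:alpha}
\alpha\colon U_\bract\otimes_AU\to U_\ract\otimes_AU,\qquad u\otimes u'\mapsto u_{(1)}u'\otimes u_{(2)},
\end{equation}
is bijective.

\subsection{}\label{app:bca}
A \emph{BCA} over $U$ is an $A$-ring $R$ with an action $(u,r)\mapsto ur$ and a map $\rho\colon R\to R\otimes_AU$, $r\mapsto r_{[0]}\otimes r_{[1]}$, such that:
\begin{itemize}
\item[(Y1)] $R$ is a left $U$-module, and $(s(a)t(b))r=arb$.
\item[(Y2)] $\rho$ is right $A$-linear, coassociative, and counital, and $ar_{[0]}\otimes r_{[1]}=r_{[0]}\otimes r_{[1]}s(a)$.
\item[(Y3)] $u_{(1)}r_{[0]}\otimes u_{(2)}r_{[1]}=(u_{(2)}r)_{[0]}\otimes(u_{(2)}r)_{[1]}u_{(1)}$.
\item[(Y4)] $u(rr')=(u_{(1)}r)(u_{(2)}r')$ and $u1=\gve(u)1$.
\item[(Y5)] $\rho(rr')=r_{[0]}r'_{[0]}\otimes r'_{[1]}r_{[1]}$ and $\rho(1)=1\otimes1$.
\item[(Y6)] $rr'=r'_{[0]}(r'_{[1]}r)$.
\end{itemize}
Axiom (Y2) implies $\rho(ar)=r_{[0]}\otimes r_{[1]}t(a)$.

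The module $R\#U=R\otimes_AU$ is a left bialgebroid over $R$, see \cite{BS} or \cite[Thm.~2.1]{CGK}. The map $u\mapsto1\otimes u$ is multiplicative. Writing $u$ for $1\otimes u$, we have $r\otimes u=s(r)u$ and
\begin{equation}\label{eq:smash}
\begin{gathered}
t(r)=s(r_{[0]})r_{[1]},\qquad us(r)=s(u_{(1)}r)u_{(2)},\qquad ut(r)=t(u_{(2)}r)u_{(1)},\\
\Delta(s(r)u)=s(r)u_{(1)}\otimes_Ru_{(2)},\qquad\gve(s(r)u)=r\gve(u).
\end{gathered}
\end{equation}
The third relation is a restatement of (Y3).

\subsection{}\label{app:right}
Reversing all products and the order of all tensor factors exchanges left and right bialgebroids, so every statement has a \emph{mirror image}. A BCA over a right bialgebroid $V$ is a right module and left comodule, $r\mapsto r^{(-1)}\otimes r^{(0)}$, satisfying the mirror images of (Y1)--(Y6). For instance, (Y3) and (Y6) become
\[
r^{(-1)}v^{(1)}\otimes r^{(0)}v^{(2)}=v^{(2)}(rv^{(1)})^{(-1)}\otimes(rv^{(1)})^{(0)},\qquad rr'=(r'r^{(-1)})r^{(0)}.
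\]
The right action bialgebroid $V\#R=V_\bract\otimes_AR$ has the structure
\begin{equation}\label{eq:right}
\begin{gathered}
(v\otimes r)(v'\otimes r')=vv'^{(1)}\otimes(rv'^{(2)})r',\qquad s(r)=1\otimes r,\qquad t(r)=r^{(-1)}\otimes r^{(0)},\\
\Delta(v\otimes r)=(v^{(1)}\otimes1)\otimes_R(v^{(2)}\otimes r),\qquad\partial(v\otimes r)=\partial(v)r .
\end{gathered}
\end{equation}

\subsection{}
The dual $U_*=\Hom_A(U,A)$ is a ring with unit $\gve$, and a right $A$-module by $(\psi\bract a)(u)=\psi(u)a$. Its product and, where defined, its coproduct and counit are determined by
\begin{equation}\label{eq:dual}
(\psi\psi')(u)=\psi'\big(u_{(1)}\ract\psi(u_{(2)})\big),\qquad
\psi^{(2)}\big(u\bract\psi^{(1)}(u')\big)=\psi(uu'),\qquad\partial\psi=\psi(1).
\end{equation}
The mirror image of this construction is the dual ${}^*V$ of a right bialgebroid $V$, consisting of the right $A$-linear maps $V_\bract\to A$.

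\end{document}
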